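\documentclass[10pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\underline{\mathcal H}}
\newcommand{\uL}{\underline L}
\newcommand{\uchi}{\underline\chi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Sp}{\mathbb S^2}

\title{\textsc{Global Existence and Geometry of Constant Mass Aspect Function Foliation for Large Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constant mass aspect function foliation of a null hypersurface is adapted to the variation of the Hawking mass. Le proved its global existence on nearly spherically symmetric null hypersurfaces in vacuum perturbations of the Schwarzschild spacetime. We remove all smallness assumptions. On every asymptotically flat null hypersurface in a spacetime obeying the dominant energy condition, the foliation emanating from an arbitrary section stays smooth while its area grows to infinity. It has the usual asymptotic geometry at null infinity if and only if its Hawking mass is bounded. This behaviour is stable under perturbations, and every conformal factor at infinity is attained. The condition on the mass cannot be dropped: in the Schwarzschild spacetime, the foliation emanating from a strongly boosted round sphere reaches null infinity along only one generator.
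\end{abstract}

\tableofcontents

\section{Introduction}

Foliations with constant mass aspect function go back to the work of Christodoulou and Klainerman \cite{CK93} on the stability of the Minkowski spacetime. Their version on a null hypersurface is due to Christodoulou \cite{C03}. Like Hawking's luminosity foliation \cite{H68}, it makes the Hawking mass monotone as long as the leaves are untrapped.

Sauter \cite{S08} took up both foliations as an approach to the null Penrose inequality. He proved the local existence of the constant mass aspect function foliation, studied it near spherical symmetry, and proved the inequality on shear-free vacuum hypersurfaces. Further results on the inequality are in \cite{A15,MS15,R21,L24b}. The work closest to ours is that of Le \cite[theorem 8.2]{L24}. He proved that the foliation extends to the past null infinity, and estimated its geometry, under three smallness assumptions: the spacetime is a vacuum perturbation of the Schwarzschild spacetime, the hypersurface is nearly spherically symmetric, and the initial leaf is close to a symmetric section of the horizon. Related constructions, those of the canonical foliation \cite{CG19} and of foliations by constant spacetime mean curvature \cite{KW24,LS26}, are local or perturbative. We know of no earlier global existence theorem for the constant mass aspect function foliation on hypersurfaces with large shear.

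In this paper we show that global existence needs none of these assumptions, and we characterise the foliations which have the expected behaviour at infinity. We consider the following hypersurfaces.

\begin{definition}[Rough version of definition \ref{def af}]
A null hypersurface $\cH=[0,\infty)\times\Sp$ is asymptotically flat if the metric, the torsion and the mass aspect of some background foliation decay at the usual rates. The constants in the decay may be arbitrarily large, and the metric at infinity need not be round.
\end{definition}

We call a foliation \emph{regular at infinity} if the background radial coordinate on each leaf is uniformly comparable to the area radius $r$ of the leaf.

\begin{theorem}[Sketch of main theorem \ref{thm main} and theorems \ref{thm asym}, \ref{thm stab}, \ref{thm scatter}, \ref{thm example}]
Let $\cH$ be a smooth asymptotically flat null hypersurface in a spacetime obeying the dominant energy condition.
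\begin{enumerate}[label=\roman*.]
\item Every smooth section of $\cH$, of area radius $r_0$, is the initial leaf of a unique smooth constant mass aspect function foliation defined for all $r\in[r_0,\infty)$.
\item The foliation is regular at infinity if and only if its Hawking mass $m_H$ is bounded. It suffices that $\int^\infty (m_H)_+r^{-2}\,dr<\infty$. The rescaled metrics of the leaves then converge at the rate $1/r$.
\item Regularity at infinity is stable under perturbations of $\cH$ and of the initial leaf, with Lipschitz estimates.
\item Every metric of area $4\pi$ in the conformal class at infinity is the limit of a unique regular foliation, which extends smoothly inwards until it touches $\partial\cH$.
\item The spherically symmetric null hypersurface of the Schwarzschild spacetime has intrinsically round sections whose foliations stay bounded along all generators but one.
\end{enumerate}
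\end{theorem}

For smooth data, the existence of the foliation up to null infinity in \cite{L24} is the case of iii.\ in which one perturbs the symmetric Schwarzschild foliation; see remark \ref{rem Le}. Statement v.\ shows that the condition in ii.\ cannot be omitted. We make no claim about the Penrose inequality itself.

The ideas in the proof of the main theorem are as follows.
\begin{enumerate}[label=\alph*.]
\item The leaves are graphs of functions $w(\tau,\cdot)$, and the lapse $a=\partial_\tau w$ solves an elliptic equation on each leaf. In the presence of shear, $\log a$ depends on $w$ through a singular integral of order zero. Hence a bound of $w$ gives no bound of $a$. This is the main difficulty for large data.
\item The transversal null expansion is an elliptic operator applied to $w$, and it obeys a good propagation equation. Le \cite[section 8.1.2]{L24} used this to recover a derivative of $w$. We multiply the expansion by an integrating factor, which also removes the term quadratic in $dw$ from the elliptic operator. The integral of the resulting equation is a relative of the variation formulae of Hawking and Bergqvist \cite{H68,B97}. It gives a priori bounds whatever the sign of the expansion.
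\item From these bounds we obtain the exponential integrability of $w$, in the manner of Brezis and Merle \cite{BM91}, and the key estimate $d\sqrt a\in L^2_\tau L^2(\Sp)$.
\item In two dimensions the key estimate misses a bound of $\int\sup a\,d\tau$ by a logarithm. We close the argument by the device of Brezis, Gallouet and Wainger \cite{BG80,BW80}, applied to $\|dw\|_{L^p}$ with the exponent $p>2$ of Meyers \cite{M63}.
\end{enumerate}

The standard analytic results which we use are stated in appendix \ref{app}.

\section{Asymptotically flat null hypersurface}

\subsection{Background foliation}

Throughout, $(M,g)$ is a smooth $4$-dimensional spacetime obeying the dominant energy condition, with connection $\mathbf D$ and Einstein tensor $\mathbf G$. Let $\cH=[0,\infty)\times\Sp$ be a smooth null hypersurface with coordinates $(t,x)$, such that $\uL=\partial_t$ is null and past directed. One should think of $t$ as the logarithm of a radius. Write the metric of the level sets of $t$ as $\gamma=e^{2t}h$. Let $K$ be its Gauss curvature, and let $L$ be the null normal with $g(\uL,L)=2$. Define
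\begin{gather*}
\uchi_{ij}=g(\mathbf D_i\uL,\partial_j),\quad \chi_{ij}=g(\mathbf D_iL,\partial_j),\quad \eta_i=\tfrac12g(\mathbf D_i\uL,L),\quad \mathbf D_{\uL}\uL=\kappa\uL,\\
\varrho=K-\tfrac14\tr\chi\tr\uchi,\qquad k=\tfrac12\big(|\hat\uchi|_\gamma^2+\mathbf G(\uL,\uL)\big),
\end{gather*}
where $\hat\uchi$ is the trace-free part of $\uchi$. The following structure equations hold for every foliation of a null hypersurface, see for example \cite[section 2]{MS15}:
\begin{gather}
\partial_t\gamma=2\uchi,\qquad \uL\tr\uchi=\kappa\tr\uchi-\tfrac12(\tr\uchi)^2-2k,\label{ray}\\
\uL\tr\chi=-(\kappa+\tfrac12\tr\uchi)\tr\chi+2(\varrho-\dv_\gamma\eta)-2|\eta|_\gamma^2+\mathbf G(\uL,L).\label{cross}
\end{gather}
The energy condition gives $k\ge0$, and $\mathbf G(\uL,L')\le0$ for all future directed null vectors $L'$.

Let $\mathring g$ be the unit round metric and $\mathring\nabla$ its connection. Norms, integrals over $\Sp$ and the divergence $\dv$ refer to $\mathring g$ unless indicated otherwise. We write $\|\cdot\|_p$ and $\|\cdot\|_{m,p}$ for the norms of $L^p(\Sp)$ and $W^{m,p}(\Sp)$, and $d_x$ for the differential at fixed $t$. The exponents $p,q$ are always finite.

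\subsection{Decay assumptions}

\begin{definition}\label{def af}
For an integer $m\ge1$, set
\[
\mathbf c=\big(\partial_th,\ \mathring\nabla\partial_th,\ \kappa-1,\ d_x\kappa,\ \eta,\ k,\ e^{2t}\varrho\big),\qquad
\|\mathbf c\|_{(m)}=\sup_{\cH}\ e^t\sum_{i+j\le m-1}|\mathring\nabla^i\partial_t^j\mathbf c|.
\]
We call $\cH$ asymptotically flat of order $m$ if $h$ is uniformly equivalent to $\mathring g$, $e^{2t}\tr\chi$ is bounded, and $\|\mathbf c\|_{(m)}<\infty$. For two such hypersurfaces, possibly in different spacetimes, set
\[
d_m(\cH,\cH^*)=\|(h-h^*)|_{t=0}\|_{C^m}+\|\mathbf c-\mathbf c^*\|_{(m)}.
\]
\end{definition}

From now on $\cH$ is asymptotically flat of order at least $1$. If the order is $m$, then $h$ converges to a metric $h_\infty$, and $h-h_\infty$ is $O(e^{-t})$ together with its derivatives up to order $m$. Also $\tr\uchi=2+\frac12\tr_h\partial_th$ tends to $2$. By \eqref{ray}, $e^{-\int_0^t\kappa}\tr\uchi$ is nonincreasing in $t$. Therefore $\tr\uchi$ lies between two positive constants on all of $\cH$.

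For example, the symmetric incoming null hypersurface in the Schwarzschild spacetime of mass $\frac12$, with area radius $e^t$, has
\begin{equation}\label{schw}
h=\mathring g,\quad \kappa=1,\quad \eta=0,\quad k=0,\quad e^{2t}\varrho=e^{-t}.
\end{equation}

\section{Formulae of geometric quantity associated with foliation}

The formulae of this section are standard, compare \cite[section 4]{L24}. We derive them because their exact form matters.

\subsection{Formulae for a section}

A section is a graph $t=w(x)$ with $w\ge0$. Background quantities on it are evaluated at $(w(x),x)$. Its metric is $\gamma_w(x)=\gamma(w(x),x)$, with divergence $\dv_w$ and Laplacian $\Delta_w$. Let $L_w$ be its null normal with $g(\uL,L_w)=2$, and let $\eta_w,\chi_w,K_w,\varrho_w$ be its quantities relative to $\{\uL,L_w\}$. The form $\uchi$ does not depend on the section. Put
\[
\nabla w=\gamma^{ij}w_j\partial_i,\qquad S\,dw=\hat\uchi(\nabla w,\cdot),\qquad \xi=\dv_\gamma\hat\uchi-d_x\tr\uchi+\tr\uchi\,\eta .
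\]

\begin{lemma}
On a section,
\begin{align}
\eta_w&=\eta+(\kappa-\tfrac12\tr\uchi)\,dw-S\,dw,\label{etaw}\\
\tr\chi_w&=\tr\chi-2\Delta_ww-4\eta(\nabla w)+(\tr\uchi-2\kappa)|dw|_\gamma^2,\label{chiw}\\
\varrho_w&=\varrho+\dv_w(S\,dw)+\xi(\nabla w)+k|dw|_\gamma^2.\label{rhow}
\end{align}
\end{lemma}

\begin{proof}
The tangent vectors are $e_i=\partial_i+w_i\uL$, and
\[
L_w=L-2\nabla w-|dw|_\gamma^2\uL=L-2\gamma^{ij}w_je_i+|dw|_\gamma^2\uL.
\]
Pairing $\mathbf D_{e_i}\uL=\uchi_i^{\,j}\partial_j+(\eta_i+\kappa w_i)\uL$ with the first expression gives \eqref{etaw}. Since $\mathbf D_iL=\chi_i^j\partial_j-\eta_iL$ and $\mathbf D_{\uL}L=-\kappa L-2\gamma^{ij}\eta_j\partial_i$, we have
\[
\gamma^{ij}g(\mathbf D_{e_i}L,e_j)=\tr\chi-4\eta(\nabla w)-2\kappa|dw|_\gamma^2.
\]
The second expression for $L_w$ now gives \eqref{chiw}.

To compute $K_w$, put $\Pi=\uchi-\tr\uchi\,\gamma$. Take a local orthonormal coframe of $\gamma$ with $\partial_t\theta^A=\uchi^A_{\,B}\theta^B$. Its connection form $\varpi$ satisfies
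\[
d_x\theta^1=\varpi\wedge\theta^2,\qquad d_x\theta^2=-\varpi\wedge\theta^1,\qquad d_x\varpi=-K\theta^1\wedge\theta^2.
\]
Differentiating the first two equations in $t$ gives $\partial_t\varpi=-*\dv_\gamma\Pi$, where $*\theta^1=\theta^2$. On the graph, $d\theta^A$ has the additional term $dw\wedge\uchi^A_{\,B}\theta^B$. So the connection form of $\gamma_w$ is $\varpi-*\Pi(\nabla w,\cdot)$. Its exterior derivative gives
\[
K_w=K+(\dv_\gamma\Pi)(\nabla w)+\dv_w\big(\Pi(\nabla w,\cdot)\big).
\]
On the other hand, \eqref{chiw} and \eqref{ray} give
\[
\tfrac14\tr\uchi\tr\chi_w=\tfrac14\tr\uchi\tr\chi-\tfrac12\dv_w(\tr\uchi\,dw)+(\tfrac12d_x\tr\uchi-\tr\uchi\,\eta)(\nabla w)-k|dw|_\gamma^2.
\]
The difference of the last two equations is \eqref{rhow}.
\end{proof}

\subsection{Formulae for a foliation}

By a foliation we mean a smooth family of sections $w(\tau,\cdot)$ with positive lapse $a=\partial_\tau w$. We write $\phi=\log a$. In the associated frame $\{a\uL,a^{-1}L_w\}$, the expansions are $a\tr\uchi$ and $a^{-1}\tr\chi_w$, and $\kappa$ is replaced by $a\kappa+\partial_\tau\phi$. The torsion and the \emph{mass aspect function} are
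\begin{equation}\label{mu}
\zeta=\eta_w+d\phi,\qquad \mu=\varrho_w-\dv_w\zeta.
\end{equation}
Equation \eqref{cross} for this foliation reads
\begin{equation}\label{crossw}
\partial_\tau\tr\chi_w=a\big[-(\kappa+\tfrac12\tr\uchi)\tr\chi_w+2\mu-2|\zeta|_\gamma^2+\mathbf G(\uL,L_w)\big].
\end{equation}

\section{Constant mass aspect function foliation}

\subsection{Definition}

A change of the parameter $\tau$ does not change $\mu$. Since $\tr\uchi>0$, we may and do parameterise foliations so that the leaves have area $4\pi r^2$ with $r=r_0e^\tau$. The parameter of \cite{L24} is $u=r-r_0$.

\begin{definition}
A constant mass aspect function foliation is one for which $\mu$ is constant on every leaf. It is regular at infinity if it is defined for all large $\tau$ and the function $v=w-\tau$ is bounded as $\tau\to\infty$.
\end{definition}

The Hawking mass of a leaf is $m_H=\frac r{8\pi}\int\varrho_w\,\mathrm{dvol}_{\gamma_w}=\frac12\mu r^3$. We put
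\begin{equation}\label{lambda}
\lambda=\mu e^{2\tau}=\frac{2m_H}{r_0^2\,r}.
\end{equation}

\subsection{Basic equations}

Let $J=\mathrm{dvol}_h/\mathrm{dvol}_{\mathring g}$ and $P=Jh^{-1}$. The tensor $P$ is uniformly elliptic on $\cH$. Multiply the second equation of \eqref{mu} by $Je^{2w}$ and use \eqref{rhow}. Together with the condition $r=r_0e^\tau$, this gives the lapse equations
\begin{equation}\label{lapse}
\dv(P\,d\phi)=\dv V+U-\lambda Je^{2v},\qquad \int\tfrac12a\tr\uchi\,Je^{2v}=\int Je^{2v},
\end{equation}
where
\[
V=P(S\,dw-\eta_w),\qquad U=Je^{2w}\varrho+P(\xi+k\,dw,dw).
\]
Here and below, $\dv$ acts after the coefficients have been evaluated on the section. By definition \ref{def af},
\begin{equation}\label{UV}
|\eta_w|+|V|\le Ce^{-w}(1+|dw|),\qquad |U|\le Ce^{-w}(1+|dw|^2).
\end{equation}
For a given section, \eqref{lapse} determines $\lambda=\int U/\int Je^{2v}$ and then a unique lapse $a=a[w]>0$, which depends only on $w$. Thus constant mass aspect function foliations are the solutions of
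\begin{equation}\label{flow}
\partial_\tau w=a[w].
\end{equation}
Along a solution $\int Je^{2v}=4\pi r_0^2$, hence
\begin{equation}\label{area}
C^{-1}\le\int e^{2v}\le C,\qquad C^{-1}\le\int ae^{2v}\le C.
\end{equation}

The large data estimates come from the weighted expansion
\[
\Xi=\tfrac12b\,e^{2w}\tr\chi_w,\qquad\text{where}\quad b=Je^\psi,\quad \psi(t,x)=\int_t^\infty(\tfrac12\tr\uchi-\kappa)(t',x)\,dt'.
\]
Both $\psi$ and $d_x\psi$ are $O(e^{-t})$. So $b$ lies between positive constants, and $A=e^\psi P$ is uniformly elliptic.

\begin{lemma}
Along a constant mass aspect function foliation,
\begin{align}
\Xi&=-\dv(A\,dw)+B,&& |B|\le C(1+e^{-w}|dw|),\label{E1}\\
\partial_\tau\Xi&=\lambda\,ab\,e^{2v}-\mathcal D,&& \mathcal D\ge aA(\zeta,\zeta).\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Since $\partial_t\psi=\kappa-\frac12\tr\uchi$, we have
\[
be^{2w}\Delta_ww=e^\psi\dv(P\,dw)=\dv(A\,dw)-A(d_x\psi,dw)-(\kappa-\tfrac12\tr\uchi)A(dw,dw).
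\]
On substituting this in \eqref{chiw}, the terms quadratic in $dw$ cancel. We obtain \eqref{E1} with $B=\frac12be^{2w}\tr\chi+A(d_x\psi-2\eta,dw)$.

Next, $\partial_t\log(be^{2t})=\kappa+\frac12\tr\uchi$. So \eqref{crossw} gives \eqref{E2} with $\mathcal D=aA(\zeta,\zeta)-\frac12abe^{2w}\mathbf G(\uL,L_w)$, and the energy condition gives the inequality.
\end{proof}

\subsection{Estimate of lapse operator}

\begin{lemma}\label{lem lapse}
Let $m\ge1$ and $p>2$. Let $w=\tau+v\ge0$ and $w^*=\tau+v^*\ge0$, with $\|v\|_{m,p},\|v^*\|_{m,p}\le R$.
\begin{enumerate}[label=\alph*.]
\item If $\cH$ is asymptotically flat of order $m$, then
\[
\|\phi\|_{m,p}+\|a-1\|_{m,p}+|\lambda|\le Ce^{-\tau}.
\]
\item If $\cH^*$ is asymptotically flat of order $m+1$, $w^*$ is a section of $\cH^*$, and $d_m(\cH,\cH^*)\le\epsilon$ with $\epsilon\ge0$ sufficiently small, then
\[
\|\phi-\phi^*\|_{m,p}+\|a-a^*\|_{m,p}+|\lambda-\lambda^*|\le Ce^{-\tau}(\epsilon+\|v-v^*\|_{m,p}).
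\]
\end{enumerate}
The constants depend on $m,p,R$, and on $\cH$ in a.\ and $\cH^*$ in b.
\end{lemma}

\begin{proof}
a. The function $v$ is bounded in $C^{m-1,\alpha}$ with $\alpha=1-2/p$. Hence so are $P$ and $J$ on the section. The terms $V$ and $U$ are polynomials in $dw$ of degrees one and two. Their coefficients are smooth functions of $(h,\mathring\nabla h,\mathbf c)$ which vanish at $\mathbf c=0$, so on the section they are $O(e^{-\tau})$ in $C^{m-1}$. Thus
\[
\|V\|_{m-1,p}+\|U\|_{m-1,p/2}+|\lambda|\le Ce^{-\tau}.
\]
Since $p/2\ge p_*=2p/(p+2)$, estimate \eqref{ell} gives $\|\phi_0\|_{m,p}\le Ce^{-\tau}$ for the solution $\phi_0$ of the first equation of \eqref{lapse} with mean zero. The second equation says
\begin{equation}\label{const}
\phi=\phi_0-\log\langle\tfrac12\tr\uchi\,e^{\phi_0}\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the mean with weight $Je^{2v}$. The function inside the brackets is bounded below by a positive constant and equals $1+O(e^{-\tau})$. This proves a.

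b. Put $\delta=\epsilon+\|v-v^*\|_{m,p}$. The coefficients on $\cH^*$ have one more derivative. By the mean value theorem, the values of $P$ and $Je^{2v}$ on the two sections differ by $O(\delta)$ in $C^{m-1}$. The values of $\tr\uchi$ and of the coefficients of $V,U$ differ by $O(e^{-\tau}\delta)$ in $C^{m-1}$. Hence
\[
\|V-V^*\|_{m-1,p}+\|U-U^*\|_{m-1,p/2}+|\lambda-\lambda^*|\le Ce^{-\tau}\delta.
\]
Apply \eqref{ell} and part a.\ to
\[
\dv\big(P\,d(\phi_0-\phi_0^*)\big)=\dv\big((P^*-P)d\phi_0^*+V-V^*\big)+U-U^*-\lambda Je^{2v}+\lambda^*J^*e^{2v^*}.
\]
This bounds $\phi_0-\phi_0^*$. In \eqref{const} the normalised weights differ by $O(\delta)$ and the averaged functions are $1+O(e^{-\tau})$. So the two constants differ by $O(e^{-\tau}\delta)$.
\end{proof}

\subsection{Local existence and propagation of regularity}

Local existence is due to Sauter \cite{S08}; we need it at the regularity $W^{1,p}$. Extend the coefficients of \eqref{lapse} smoothly to $t<0$, keeping $P,J,\tr\uchi$ positive. For $m\ge1$ and $p>2$, the map $w\mapsto a[w]$ is smooth from $W^{m,p}$ to itself. Indeed, it is built from compositions with smooth functions, bounded multilinear maps, and the inversion of the operator in \eqref{ell}. By Picard's theorem, \eqref{flow} has unique local solutions in each $W^{m,p}$, in both directions of $\tau$.

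\begin{lemma}\label{lem reg}
Let $w\ge0$ solve \eqref{flow} in $W^{1,p}$, $p>2$, on an interval $I$, with $v$ bounded in $W^{1,p}$. Suppose that one leaf lies in $W^{m,q}$, $q\ge p$. If $I$ is bounded, or if $\cH$ is asymptotically flat of order $m$, then $v$ is bounded in $W^{m,q}$ on $I$.
\end{lemma}

\begin{proof}
If $I$ is bounded, only a compact part of $\cH$ is involved, and there the bounds of order $m$ hold trivially. So the two cases can be treated together. By local existence, it suffices to prove a uniform bound on any subinterval which contains the given leaf and on which the solution lies in $W^{m,q}$.

Lemma \ref{lem lapse} gives $\|\phi\|_\infty+|\lambda|\le Ce^{-\tau}$, and $P$ is uniformly H\"older continuous on the leaves. We prove by induction on $j=1,\dots,m$ that
\begin{equation}\label{tame}
\|\phi\|_{j,s}+\|a-1\|_{j,s}\le Ce^{-\tau}(1+\|v\|_{j,s}),
\end{equation}
for all $s\in(2,\infty)$ if $j<m$, and for $s=q$ if $j=m$. Since $\partial_\tau v=a-1$, Gronwall's inequality and \eqref{tame} show that $v$ and $e^\tau\phi$ are bounded in $W^{j,s}$.

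For $j=1$, use \eqref{ell}, \eqref{UV} and $\||dw|^2\|_{s_*}\le\|dw\|_2\|dw\|_s$. For $j\ge2$, expand the divergences in \eqref{lapse} and differentiate $j-2$ times. The terms with derivatives of order $j$ are $P^{il}\mathring\nabla_i\mathring\nabla_l\mathring\nabla^{j-2}\phi$ and terms $O(e^{-\tau})\mathring\nabla^jv$. Every other term is a product of a bounded coefficient and derivatives of $v,\phi$ of order at most $j-1$. It contains either a derivative of $\phi$ or a coefficient $O(e^{-\tau})$. By induction and H\"older's inequality it is $O(e^{-\tau})$ in $L^s$. The $W^{2,s}$ estimate gives \eqref{tame} for $\phi$, and the chain rule gives it for $a-1$.
\end{proof}

\begin{proposition}\label{prop local}
Every smooth section is the initial leaf of a unique maximal smooth solution of \eqref{flow}, defined on an interval $[0,T)$. If $T<\infty$, then $v$ is unbounded in $W^{1,p}$ for every $p>2$.
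\end{proposition}

\begin{proof}
Fix $p$ and take the maximal solution in $W^{1,p}$. It satisfies $w\ge0$ because $a>0$. It is smooth by lemma \ref{lem reg}, so it does not depend on $p$. If $T<\infty$ and $v$ is bounded in $W^{1,p}$, then so is $\partial_\tau w$, by lemma \ref{lem lapse}. The solution then converges at $T$ and can be continued.
\end{proof}

\section{Global existence of constant mass aspect function foliation}\label{sec global}

\subsection{Statement of main theorem and strategy of proof}

\begin{theorem}\label{thm main}
Let $\cH$ be asymptotically flat of order $1$, in a spacetime obeying the dominant energy condition. Every smooth section of $\cH$ is the initial leaf of a unique smooth constant mass aspect function foliation defined for all $\tau\in[0,\infty)$. For this foliation the following are equivalent:
\begin{enumerate}[label=\roman*.]
\item it is regular at infinity;
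\item its Hawking mass is bounded;
\item $\int_{r_0}^\infty(m_H)_+\,r^{-2}\,dr<\infty$;
\item $\int_0^\infty\omega\,d\tau<\infty$, where $\omega(\tau)=\exp(-\frac12\min w(\tau,\cdot))$.
\end{enumerate}
If they hold, then $v$ is bounded in $W^{1,p}$ for some $p>2$.
\end{theorem}

Let $w$ be a smooth solution on $[0,T)$, $T\le\infty$. We treat finite and infinite $T$ together, through the condition
\begin{equation}\label{H}
\int_0^T\lambda_+\,d\tau<\infty.
\end{equation}
We show first that \eqref{H} always holds for finite $T$, and then that \eqref{H} bounds $v$ in $W^{1,p}$. In this section constants may depend on $\cH$ and on the solution, but not on $\tau\in[0,T)$. Note that $\omega\le1$.

\subsection{Estimate of null expansion and mass aspect function}

Put $E=\int e^{-w/2}|dw|^2$.

\begin{lemma}\label{lem L1}
If $\int_0^T\omega\,d\tau<\infty$, in particular if $T<\infty$, then \eqref{H} holds. If \eqref{H} holds, then
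\[
E\le C,\qquad |\lambda|\le C\omega,\qquad \int_0^T\!\!\int a|\zeta|^2\,d\tau<\infty,
\]
and there is $\Theta\in L^1(\Sp)$ with $|\Xi(\tau,\cdot)|\le\Theta$ for all $\tau\in[0,T)$.
\end{lemma}

\begin{proof}
By \eqref{E1}, $\|B\|_2\le C(1+E^{1/2})$. Testing \eqref{E1} with $e^{-w/2}$ gives
\[
\tfrac12\int e^{-w/2}A(dw,dw)=\int e^{-w/2}(B-\Xi),
\]
hence $E\le C(1+\|\Xi\|_1)$. Testing with $1$ then gives
\[
\Big|\int\Xi\Big|=\Big|\int B\Big|\le C(1+\|\Xi\|_1)^{1/2}.
\]
Since $\|\Xi\|_1=2\int\Xi_\pm\mp\int\Xi$, for either sign we have
\begin{equation}\label{pm}
\|\Xi\|_1\le C+3\int\Xi_\pm .
\end{equation}
Let $\Lambda(\tau)=\int_0^\tau\lambda_+$. By \eqref{E2} and \eqref{area}, $\int\Xi_+\le C(1+\Lambda)$. By \eqref{UV}, $|\lambda|\le C\|U\|_1\le C\omega(1+E)$. Altogether
\[
\|\Xi\|_1+E\le C(1+\Lambda),\qquad \Lambda'\le|\lambda|\le C\omega(1+\Lambda).
\]
Gronwall's inequality proves the first assertion.

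Assume \eqref{H}. The last display bounds $\|\Xi\|_1$, $E$ and $|\lambda|/\omega$. Integrating \eqref{E2} over $[0,\tau]\times\Sp$ and using \eqref{area} gives
\[
\int_0^T\lambda_-\,d\tau+\int_0^T\!\!\int\mathcal D\,d\tau<\infty.
\]
This contains the bound of $\zeta$. It also shows that $\Theta=|\Xi(0,\cdot)|+\int_0^T|\partial_\tau\Xi|\,d\tau$ is integrable.
\end{proof}

\subsection{Estimate of parameterisation function}

\begin{lemma}\label{lem exp}
If \eqref{H} holds, then $\int e^{N|v|}\le C_N$ for every $N>0$. Moreover,
\begin{equation}\label{aL1}
\int_{\tau_1}^{\tau_2}\|a\|_1\,d\tau\le4\pi(\tau_2-\tau_1)+C\qquad(0\le\tau_1\le\tau_2<T).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{E1} as $-\dv(A\,dw)=f$ with $f=\Xi-B$. By lemma \ref{lem L1}, for every measurable $\Omega\subset\Sp$,
\begin{equation}\label{ui}
\int_\Omega|f|\le\int_\Omega\Theta+C|\Omega|^{1/2}.
\end{equation}
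Let $\bar w(\tau)$ be a median of $w(\tau,\cdot)$, and let $z=\pm(w-\bar w)$. For integers $j\ge1$ let $n_j$ be the area of $\{z>j\}$. Testing the equation with $\min(z_+,j)$ and using \eqref{sob} gives
\[
j^2n_j\le C\|d\min(z_+,j)\|_2^2\le Cj\|f\|_1.
\]
Thus $n_j\le C/j$. Now test with $z_j=\min((z-j)_+,1)$. By \eqref{sob} and the Cauchy--Schwarz inequality,
\[
n_{j+1}\le\|z_j\|_2^2\le C\|dz_j\|_1^2\le Cn_j\|dz_j\|_2^2\le Cn_j\int_{\{z>j\}}|f|.
\]
By \eqref{ui} and $n_j\le C/j$, the last integral tends to zero as $j\to\infty$, uniformly in $\tau$. So $n_j$ decays faster than any exponential, uniformly in $\tau$. Hence $\int e^{N|w-\bar w|}\le C_N$.

In particular $2\pi\le\int e^{2(w-\bar w)}\le C$. Comparison with \eqref{area} gives $|\bar w-\tau|\le C$, and the first assertion follows. The left side of \eqref{aL1} equals $\int(w(\tau_2,\cdot)-w(\tau_1,\cdot))$, so \eqref{aL1} follows from $\|v\|_1\le C$.
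\end{proof}

\subsection{Estimate of lapse function}

Put $Q=\int a|d\phi|^2=4\|d\sqrt a\|_2^2$.

\begin{lemma}\label{lem Q}
If \eqref{H} holds, then $\int_0^TQ\,d\tau<\infty$.
\end{lemma}

\begin{proof}
Since $a=\partial_\tau w$, along each generator
\begin{equation}\label{gen}
\int_0^Tae^{-w}\,d\tau\le1.
\end{equation}
We have $d\phi=\zeta-\eta_w$. In view of \eqref{UV}, \eqref{gen} and lemma \ref{lem L1}, it suffices to bound $\int_0^T\!\int ae^{-w}|dw|^2\,d\tau$.

Choose $c_0,C_1>0$ such that $A(dw,dw)\ge c_0|dw|^2$ and $|A(dw,\eta_w)|\le C_1e^{-w}(|dw|+|dw|^2)$. Let
\[
\Phi(t)=\exp\big(C_1e^{-t}/c_0\big)-1.
\]
Then $-c_0\Phi'=C_1e^{-t}(1+\Phi)$, and $0\le\Phi\le Ce^{-t}$ for $t\ge0$. Testing \eqref{E1} with $a\Phi(w)$ gives
\[
-\int a\Phi'A(dw,dw)=\int a\Phi\,\big[A(dw,\zeta)-A(dw,\eta_w)+B-\Xi\big].
\]
The left side is at least $C_1\int ae^{-w}(1+\Phi)|dw|^2$. It absorbs the term $C_1\int ae^{-w}\Phi|dw|^2$ which comes from $\eta_w$. What remains is
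\[
\int ae^{-w}|dw|^2\le C\int ae^{-w}\big(|dw||\zeta|+|dw|+1+\Theta\big).
\]
By Young's inequality,
\[
\int ae^{-w}|dw|^2\le C\int a|\zeta|^2+C\int ae^{-w}(1+\Theta).
\]
The first term on the right is integrable in $\tau$ by lemma \ref{lem L1}. So is the second, by \eqref{gen}, because $\Theta\in L^1(\Sp)$ does not depend on $\tau$.
\end{proof}

\subsection{Estimate of differential of parameterisation function}

Fix $p>2$ for which Meyers' form of \eqref{ell} holds with the ellipticity constants of $P$. Put $\alpha=1-2/p$ and $X=e+\|dw\|_p$.

\begin{lemma}\label{lem X}
If \eqref{H} holds, then $v$ is bounded in $W^{1,p}$ on $[0,T)$.
\end{lemma}

\begin{proof}
By H\"older's inequality and the bound of $E$,
\[
\|e^{-w}|dw|^2\|_{p_*}\le\omega\|e^{-w/2}dw\|_2\|dw\|_p\le C\omega X.
\]
By lemmas \ref{lem L1} and \ref{lem exp}, $\|\lambda Je^{2v}\|_{p_*}\le C\omega$. Meyers' estimate for \eqref{lapse} needs no modulus of continuity of $P$. With \eqref{UV} it gives
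\begin{equation}\label{dphi}
\|d\phi\|_p\le C\omega X.
\end{equation}

By \eqref{dphi} and Morrey's inequality, the oscillation of $\phi$ on any disc of radius $X^{-1/\alpha}$ is bounded. So $a\ge C^{-1}\|a\|_\infty$ on such a disc centred at a maximum point of $a$. Applying \eqref{log} to $\sqrt a$ on this disc, we get
\[
\|a\|_\infty\le C(\|a\|_1+Q\log X).
\]
Since $\partial_\tau dw=a\,d\phi$, the locally Lipschitz function $Y=\log X\ge1$ satisfies almost everywhere
\[
|Y'|\le X^{-1}\|a\|_\infty\|d\phi\|_p\le C\omega\|a\|_1+CQY.
\]
Lemma \ref{lem Q} and Gronwall's inequality yield
\begin{equation}\label{Y}
Y(\tau)\le C+C\int_0^\tau\omega\|a\|_1\,d\tau'.
\end{equation}
By \eqref{aL1}, $Y\le C_2(1+\tau)$. As $\|v\|_1\le C$, this proves the lemma for finite $T$.

Let $T=\infty$. By Morrey's inequality, $|v|\ge\|v\|_\infty-C$ on some disc of radius $X^{-1/\alpha}$. Lemma \ref{lem exp} therefore gives, for every $N$,
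\[
N\|v\|_\infty\le C_N+\tfrac2\alpha Y.
\]
Taking $N=4C_2/\alpha$ we find $\|v\|_\infty\le C+\tau/2$, and so $\omega\le Ce^{-\tau/4}$. By \eqref{aL1} on unit intervals, $\int_0^\infty\omega\|a\|_1\,d\tau<\infty$. Now \eqref{Y} shows that $Y$ is bounded.
\end{proof}

\subsection{Proof of main theorem}

Let $[0,T)$ be the maximal interval in proposition \ref{prop local}. If $T$ were finite, lemmas \ref{lem L1} and \ref{lem X} would bound $v$ in $W^{1,p}$, contrary to that proposition. Hence $T=\infty$.

By \eqref{lambda}, condition iii.\ is \eqref{H}. By lemma \ref{lem X} it bounds $v$ in $W^{1,p}$, which gives i. Lemma \ref{lem lapse} then gives $|\lambda|\le Ce^{-\tau}$, which is ii. Clearly ii.\ implies iii., and i.\ implies iv. Finally iv.\ implies iii.\ by lemma \ref{lem L1}. \qed

\section{Asymptotic geometry of the foliation}

\subsection{Limit at past null infinity}

We use a bar for quantities in the frame $\{r^{-1}a\uL,\ ra^{-1}L_w\}$, which belongs to the parameter $u=r-r_0$. Consider the rescaled quantities
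\[
\Gamma=\big(r^{-2}\gamma_w,\ \ r(a-1),\ \ r^2(\tr\bar\uchi-2/r),\ \ \hat{\bar\uchi},\ \ r\zeta,\ \ r^3\mu\big).
\]

\begin{theorem}\label{thm asym}
Let $\cH$ be asymptotically flat of order $m$, and let $p>2$. Along a constant mass aspect function foliation which is regular at infinity, $\Gamma$ is bounded in $W^{m-1,p}$. There is a function $v_\infty\in W^{m,p}$ such that, with $\gamma_\infty=r_0^{-2}e^{2v_\infty}h_\infty$,
\[
\|v-v_\infty\|_{m,p}+\|r^{-2}\gamma_w-\gamma_\infty\|_{m,p}\le C/r.
\]
\end{theorem}

\begin{proof}
By theorem \ref{thm main} and lemma \ref{lem reg}, $v$ is bounded in $W^{m,p}$. By lemma \ref{lem lapse}, $\partial_\tau v=a-1$ is $O(e^{-\tau})$ in $W^{m,p}$, so $v$ converges at the stated rate. The rest follows from lemma \ref{lem lapse}, \eqref{etaw} and the identities
\begin{equation}\label{Gamma}
\begin{gathered}
r^{-2}\gamma_w=r_0^{-2}e^{2v}h,\qquad r\tr\bar\uchi-2=a\tr\uchi-2,\qquad \hat{\bar\uchi}=\tfrac12r_0^{-2}ae^{2v}\,r\,\widehat{\partial_th},\\
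\zeta=\eta_w+d\phi,\qquad r^3\mu=r_0^2\,r\lambda,
\end{gathered}
\end{equation}
where $\widehat{\partial_th}$ is the trace-free part with respect to $h$.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{thm stab}
Let $m\ge1$ and $p>2$. Let $\cH^*$ be asymptotically flat of order $m+1$, and let $w^*$ be any constant mass aspect function foliation of it which is regular at infinity. There are $\epsilon_0,C>0$ with the following property. Suppose that $\cH$ is asymptotically flat of order $m$, that $w_0$ is a smooth section of $\cH$, and that
\[
d_m(\cH,\cH^*)+\|w_0-w^*(0,\cdot)\|_{m,p}\le\epsilon\le\epsilon_0.
\]
Then the foliation $w$ of $\cH$ emanating from $w_0$ is regular at infinity, and for all $\tau\ge0$,
\[
\|w-w^*\|_{m,p}+\|\Gamma-\Gamma^*\|_{m-1,p}\le C\epsilon .
\]
\end{theorem}

\begin{proof}
By theorem \ref{thm asym}, $R=1+\sup_\tau\|v^*\|_{m,p}$ is finite. As long as $\|v-v^*\|_{m,p}\le1$, lemma \ref{lem lapse} gives
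\[
\|\partial_\tau(v-v^*)\|_{m,p}\le Ce^{-\tau}(\epsilon+\|v-v^*\|_{m,p}),
\]
and hence $\|v-v^*\|_{m,p}\le2e^C\epsilon$. For small $\epsilon_0$ this holds for all $\tau$, by continuity. Also $|r_0-r_0^*|\le C\epsilon$. The estimate of $\Gamma-\Gamma^*$ follows from \eqref{Gamma} and lemma \ref{lem lapse}.b., whose proof also bounds the differences of the background coefficients.
\end{proof}

\begin{remark}\label{rem Le}
Consider smooth data as in \cite[theorem 8.2]{L24}, with horizon radius $1$, and let $\delta$ be the sum of the smallness parameters there. Take $e^t$ proportional to $1+s$, where $s$ is the radial coordinate of \cite{L24}, and transport the angular coordinates along the generators. By \cite[propositions 5.7, 5.9]{L24} the shift vector is $O(\delta(1+s)^{-2})$ in $C^2$, so the angular coordinates change by $O(\delta)$ in $C^2$. The same propositions and the Gauss equation show that $\mathbf c$ differs from its Schwarzschild value by $O(\delta e^{-t})$. Thus theorem \ref{thm stab} applies with $m=1$, $\epsilon=C\delta$ and $w^*$ the symmetric Schwarzschild foliation, and the initial leaf need only be close in $W^{1,p}$. Le also allows finitely differentiable data and estimates further connection and curvature components at top order. We do not reprove those estimates.
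\end{remark}

\subsection{Foliation with prescribed limit}

Every hypersurface which is asymptotically flat of all orders carries regular foliations reaching its inner boundary, and the next theorem classifies them.

\begin{theorem}\label{thm scatter}
Let $\cH$ be asymptotically flat of every order, and let $\gamma_\infty=e^{2v_\infty}h_\infty$ be a smooth metric of area $4\pi$. There is a unique smooth constant mass aspect function foliation which is regular at infinity, has the limit metric $\gamma_\infty$, and whose initial leaf touches $\{t=0\}$.
\end{theorem}

By the uniformisation theorem, $\gamma_\infty$ may in particular be chosen round.

\begin{proof}
Consider the equation
\[
v(\tau)=v_\infty-\int_\tau^\infty\big(a[\tau'+v(\tau')]-1\big)\,d\tau'.
\]
Apply lemma \ref{lem lapse} with $\cH^*=\cH$. For each $m$ and sufficiently large $\tau_m$, the right side is a contraction of the closed unit ball about $v_\infty$ in the space of bounded continuous maps $[\tau_m,\infty)\to W^{m,4}$. The fixed points for different $m$ agree for large $\tau$. By lemma \ref{lem reg}, $w=\tau+v$ is therefore a smooth solution of \eqref{flow} on $[\tau_1,\infty)$, and we may assume $w>0$ there. The constant $\int Je^{2v}$ equals its limit $4\pi$. So $r=e^\tau$, and the limit metric is $\gamma_\infty$.

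Let $(\tau_0,\infty)$ be the maximal interval on which the solution is smooth and $w>0$. Every section has at least the area of $\{t=0\}$, so $\tau_0$ is finite. The estimates of section \ref{sec global} hold on $(\tau_0,\tau_1]$ with the direction of $\tau$ reversed. The only step which uses the direction is the bound of $\int\Xi_+$ in lemma \ref{lem L1}. In its place, \eqref{E2} gives
\[
\int\Xi_-(\tau,\cdot)\le C+C\int_\tau^{\tau_1}\lambda_+\,d\tau',
\]
and we use \eqref{pm} with the lower sign. Thus $w$ is bounded in $W^{1,p}$ on $(\tau_0,\tau_1]$. By lemmas \ref{lem reg} and \ref{lem lapse} it extends smoothly to $\tau_0$. Maximality forces $\min w(\tau_0,\cdot)=0$.

Any other regular foliation with this limit, parameterised by $\tau=\log r$, satisfies the same integral equation by theorem \ref{thm asym}. It lies in the same ball for large $\tau$. So it agrees with $w$ for large $\tau$, and then everywhere by local uniqueness.
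\end{proof}

\section{Foliation from boosted sphere in Schwarzschild spacetime}

We show that the conditions i.--iv.\ of theorem \ref{thm main} can fail, even on the hypersurface \eqref{schw}. There the lapse equations are
\begin{equation}\label{schwflow}
\Delta_{\mathring g}\phi=e^{-w}-\mu e^{2w},\qquad \int ae^{2w}=\int e^{2w}.
\end{equation}
Use coordinates in which $\mathring g=\sech^2y\,(dy^2+d\varphi^2)$, with the north pole at $y=-\infty$. For $R\ge1$ and $\beta\ge1$, the smooth section
\[
e^{w_0}=Re^\beta\frac{\cosh y}{\cosh(y+\beta)}=\frac{Re^\beta}{\cosh\beta+\sinh\beta\tanh y}
\]
is intrinsically a round sphere of radius $Re^\beta$. It satisfies $\min e^{w_0}=R$.

\begin{theorem}\label{thm example}
Fix $R\ge1$ and let $\beta$ be sufficiently large. Along the foliation emanating from $w_0$, the function $w$ stays bounded on every compact set which omits the north pole, and it tends to infinity at the north pole. Moreover $m_H\ge r/(16R)$ on all leaves.
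\end{theorem}

\begin{proof}
The solution is global by theorem \ref{thm main}, and axisymmetric by uniqueness. Let $F(\tau,y)$ and $H(\tau,y)$ be the distribution functions of the probability measures on $\mathbb R$ proportional to $e^{2w}\sech^2y\,dy$ and $e^{-w}\sech^2y\,dy$. Put $Z=\int_{\mathbb R}e^{-w}\sech^2y\,dy$. Integrating \eqref{schwflow} gives
\begin{equation}\label{phiy}
\phi_y=-Z(F-H),\qquad \int_{\mathbb R}a\,dF=1,\qquad m_H=\tfrac14rZ.
\end{equation}

\emph{a. Monotonicity.} If $w$ is nonincreasing in $y$, then
\begin{equation}\label{order}
H\le\tfrac12(1+\tanh y)\le F,
\end{equation}
so $a$ is nonincreasing in $y$. Regard $w$ as a smooth function of $z=\tanh y\in[-1,1]$. We have $\partial_zw_0<0$ on $[-1,1]$. As long as $\partial_zw\le0$, we get $\partial_\tau\partial_zw\le0$, and so $\partial_zw\le\partial_zw_0<0$. By continuity, $w$ and $a$ are nonincreasing in $y$ for all $\tau$.

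\emph{b. Motion of the median.} Define $y_*(\tau)$ by $F(\tau,y_*)=\frac12$; then $y_*(0)=-\beta$. We have $(\log F_y)_y=2w_y-2\tanh y\le2$. Hence $F_y(y')\ge e^{-2(y-y')}F_y(y)$ for $y'\le y$, and integration gives $F_y\le2F$. Therefore
\begin{equation}\label{quart}
F_y\le1\ \text{ for }y\le y_*,\qquad F(\tau,y_*-\tfrac14)\ge\tfrac14 .
\end{equation}
Let $a_-$ and $a_+$ be the means of $a$ with respect to $dF$ over $y<y_*$ and $y>y_*$. Then $a_-+a_+=2$ and $a_+\le a(y_*)\le a_-\le2$. Also $\partial_\tau F=2\int_{-\infty}^y(a-1)\,dF$, which equals $1-a_+$ at $y_*$. By \eqref{quart},
\begin{equation}\label{median}
-y_*'\ge1-a_+\ge0.
\end{equation}
In particular $y_*\le-1$ for all $\tau$.

\emph{c. Bootstrap argument.} At the equator $y=0$ we have $e^{w_0}\le2R$. Consider the maximal interval starting at $\tau=0$ on which $e^{w(\tau,0)}\le4R$. There $Z\ge1/(4R)$ by monotonicity. By \eqref{order}, $H\le(1+e^2)^{-1}<\frac18$ for $y\le-1$. So \eqref{phiy} and \eqref{quart} give
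\begin{equation}\label{slope}
\phi_y\le-c_1\quad\text{on }[y_*-\tfrac14,-1],\qquad c_1=\frac1{32R}.
\end{equation}
Thus $a\ge e^{c_1/4}a(y_*)$ on $y\le y_*-\frac14$. By \eqref{quart}, this set carries at least half of the $dF$-measure of $\{y<y_*\}$. Hence $a_-\ge(1+c_1/8)a_+$, and so $1-a_+\ge c_2=c_1/17$. By \eqref{median}, $y_*\le-\beta-c_2\tau$. Using \eqref{slope}, $a(y_*)\le2$ and monotonicity, we get
\begin{equation}\label{decay}
a(\tau,y)\le2\exp\big[-c_1\big(\min(y,-1)+\beta+c_2\tau\big)\big]\qquad\text{for }y\ge y_*(\tau).
\end{equation}
Consequently
\[
w(\tau,0)-w_0(0)\le\frac{2e^{-c_1(\beta-1)}}{c_1c_2},
\]
which is less than $\log2$ for large $\beta$. The maximal interval is then $[0,\infty)$.

Since $y_*\to-\infty$, \eqref{decay} shows that $\int_0^\infty a(\tau,y)\,d\tau<\infty$ for each $y\in\mathbb R$. With monotonicity this gives the bound on compact sets. The area tends to infinity, so $\max w$, which is attained at the north pole, does too. The bound of $m_H$ follows from \eqref{phiy} and $Z\ge1/(4R)$.
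\end{proof}

\appendix
\section{Analytic inequalities on the sphere}\label{app}

\begin{enumerate}[label=\arabic*.]
\item \emph{Elliptic estimates.} Let $P$ be symmetric, bounded and uniformly elliptic. Let $m\ge1$, $p>2$, $p_*=2p/(p+2)$ and $\int U=0$. The equation $\dv(P\,d\phi)=\dv V+U$ has a solution, unique up to a constant, and
\begin{equation}\label{ell}
\|d\phi\|_{m-1,p}\le C\big(\|V\|_{m-1,p}+\|U\|_{m-1,p_*}\big)
\end{equation}
in each of the following cases.
\begin{enumerate}[label=\alph*.]
\item $P$ is bounded in $C^{m-1}$ and in some H\"older space. Then $C$ depends on these bounds, the ellipticity constants and $m,p$. See \cite[chapter 7]{GM12} and \cite[chapter 9]{GT01}.
\item $m=1$ and $p\le p_0$, where $p_0>2$ depends only on the ellipticity constants. Then $C$ depends only on these constants and $p$. This is Meyers' theorem \cite{M63}.
\end{enumerate}
The term $U$ is reduced to a divergence by solving the Poisson equation of $\mathring g$. We also use the estimate $\|f\|_{2,p}\le C(\|P^{ij}\mathring\nabla_i\mathring\nabla_jf\|_p+\|f\|_p)$ for H\"older continuous $P$ \cite[theorem 9.11]{GT01}.

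\item \emph{Sobolev and Morrey inequalities.} If $f$ vanishes on a set of area at least $2\pi$, then
\begin{equation}\label{sob}
\|f\|_2\le C\|df\|_1 .
\end{equation}
For any $f$ and $p>2$, $|f(x)-f(x')|\le C\|df\|_p\operatorname{dist}(x,x')^{1-2/p}$.

\item \emph{Trudinger's inequality} \cite{T67}. There are $c,C>0$ such that $\int\exp\big(c(f-\bar f)^2/\|df\|_2^2\big)\le C$, where $\bar f$ is the mean of $f$. By Jensen's inequality, on every disc $\Omega$ of radius $\varepsilon\le1$,
\begin{equation}\label{log}
\frac1{|\Omega|}\int_\Omega f^2\le C\|f\|_2^2+C\|df\|_2^2\log(e/\varepsilon).
\end{equation}
\end{enumerate}

\end{document}
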